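# Global Stabilization of Coexistence in Chemostats with Arbitrarily Many Species

Claude

*Autonomous unpublished manuscript*

**Abstract:** Feedback on the dilution rate can make two species coexist on one nutrient. With three or more species there is generically no coexistence equilibrium, and time-invariant feedback meets a topological obstruction. We show that a time-periodic feedback globally stabilizes the coexistence of any number of species, and we determine when this is possible. Consider the lumped model with mortality, operated in a range of substrate levels at which every species can grow. A periodic coexistence regime can be stabilized if and only if no weighted average of some of the growth curves dominates a weighted average of the others. Under the same condition we obtain global stabilization for communities of age-structured populations, with arbitrary bounded continuous birth, mortality and consumption kernels. The controller keeps the dilution rate positive, assigns the proportions of the species, and tolerates small modelling errors. It measures only the substrate concentration and the total uptake rate. For lumped Monod and Haldane species that can grow at the inlet concentration, we also give a necessary and sufficient condition for global asymptotic controllability to coexistence when phases of starvation are allowed.

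## 1 Introduction

**Motivation.** In the classical chemostat with constant inputs, at most one species generically survives on one nutrient [20]. An operator who needs a mixed culture must therefore intervene, and the usual actuator is the dilution rate. This actuator removes all species at the same rate and cannot be negative. The sensors are limited too: it is much easier to measure the substrate, or the total metabolic activity, than to count the cells of each species. We ask which communities can be kept together with these means, from all positive initial conditions.

**Literature on chemostat control.** For one species without mortality, a dilution rate proportional to the uptake rate is globally stabilizing [15]. Karafyllis, Loko, Krstić and Chaillet [9] treated nonzero mortality, for the lumped model and for a three-state reduction of an age-structured model. They left the general age-structured model open. Its well-posedness, and its stability under constant dilution, are studied in [10, 11]. Age-structured models without a substrate equation are stabilized in [8] for one species and in [22] for two competitors.

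De Leenheer and Smith [3] globally stabilized a coexistence equilibrium of two lumped species; see [6] for the case with mortality. They also found a topological obstruction for more than two species. Keeran, De Leenheer and Pilyugin [12] obtained oscillatory coexistence of three species by a bifurcation argument. More species can be maintained if cells are added to the feed [19].

Periodic open-loop inputs offer another route. Butler, Hsu and Waltman [1] treated two species, and Wolkowicz and Zhao [23] gave sufficient conditions for the persistence of $n$ species. Rao and Roxin [18] varied the inlet concentration to produce periodic solutions with many species. Guilmeau and Rapaport [7] found families of neutrally stable coexistence orbits under periodic dilution. The underlying mechanism, that different growth curves average a fluctuating resource differently, goes back at least to Levins [14]. To our knowledge, no global stabilizer acting through the dilution rate alone, and no characterization of the stabilizable communities, was available for $n\ge3$.

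**Contribution.** We provide both. Condition **(B)** below is necessary and sufficient for the lumped model (Theorem 1). When there is no mortality, this characterization needs no further assumption. With mortality it uses the growth assumption of [9], which Theorem 2 relaxes for Monod and Haldane kinetics.

The main result, Theorem 3, shows that (B) gives robust global stabilization of $n$ age-structured populations, with no finite-dimensional reduction. The controller uses two scalar measurements, whatever the value of $n$. Theorem 4 is a converse for slowly varying substrate.

The design gives the substrate a slow periodic profile along which all species grow at the same average rate. Small changes of the profile then steer the composition in any direction, while the response of the total uptake reveals the current composition. The use of time-periodic feedback to avoid a topological obstruction is familiar from Coron's work on driftless systems [2].

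**Organization.** Section 2 treats the lumped model and Section 3 the age-structured model. Section 4 contains examples, Section 5 the proofs, and Section 6 the conclusions. Four auxiliary claims are proved in the Appendix.

*Notations.* We write $\mathbf 1=(1,\dots,1)^\top$, and $\Pi$ is the orthogonal projection of $\mathbb R^n$ onto $\mathbf 1^\perp$. The open simplex is $\Delta=\{z\in(0,\infty)^n:\sum z_i=1\}$. The map $\operatorname{sat}$ clips each coordinate to $[-1,1]$. Logarithms and exponentials of vectors are taken coordinatewise. The norm of $L^1=L^1(0,\infty)$ is $\|\cdot\|$, and $\langle k,f\rangle=\int_0^\infty k(a)f(a)\,da$.

## 2 A Lumped Competition Model with Mortality

For $n\ge2$ consider

$$
\dot X_i=(r_i(S)-D)X_i,\qquad \dot S=D(S_{\rm in}-S)-Q,\qquad Q=\sum_{i=1}^n\mu_i(S)X_i, \tag{1}
$$

on the state space $(0,\infty)^n\times(0,S_{\rm in})$. Here $r_i=p_i\mu_i-b_i$ is the net growth rate of species $i$, with yield $p_i>0$ and mortality $b_i\ge0$, and $Q$ is the total uptake rate. The kinetics $\mu_i\in C^1([0,S_{\rm in}])$ vanish at $0$ and are positive elsewhere. They need not be monotone. Inputs $D$ are piecewise continuous, with positive values and positive one-sided limits. We write $r=(r_1,\dots,r_n)^\top$.

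An equilibrium requires $r_1(S)=\dots=r_n(S)$, which generically has no solution for $n\ge3$. We therefore call a *coexistence regime* any periodic solution of (1) in the state space, generated by a periodic input.

A regime is *locally asymptotically controllable* if, for every tolerance, each sufficiently close initial state admits an input whose solution stays within that tolerance of the regime and converges to it. It is *globally asymptotically controllable* if, in addition, convergence can be achieved from every initial state. These properties are necessary for local and global stabilization, respectively, by any kind of feedback.

Fix an operating range $J=(\underline S,\overline S)$ with $0\le\underline S<\overline S\le S_{\rm in}$. The regime will have its substrate in $J$, but initial conditions are unrestricted. We use two conditions.

**(A)** $r_i(S)>0$ for all $i$ and all $S\in(\underline S,S_{\rm in}]$.

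**(B)** For every nonzero $c\in\mathbf 1^\perp$, the function $c\cdot r$ takes both signs on $J$.

Assumption (A) is that of [9], imposed on each species. If all $b_i$ vanish, it holds with $J=(0,S_{\rm in})$.

To interpret (B), split $c$ into its positive and negative parts. The condition says that no weighted average of some of the curves $r_i$ stays at or above a weighted average of the remaining ones throughout $J$. Equivalently, $0$ is interior, in $\mathbf 1^\perp$, to the convex hull of $\Pi r(J)$. By compactness of the unit sphere, finitely many substrate levels suffice to witness (B).

The *design data* of the controller are:

- a period $T$ and a smooth $T$-periodic profile $\sigma:\mathbb R\to J$;
- smooth $T$-periodic functions $h=(h_1,\dots,h_n)$ that vanish near the multiples of $T$;
- times $0=t_1<\dots<t_n<T$ and an invertible $n\times n$ matrix $\Omega$.

Given gains $\kappa,\varepsilon>0$ and a set point $z^*\in\Delta$, we apply for $t\in[lT,(l+1)T)$

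$$
D=\frac{\max\{\,Q+\dot\sigma_v+\kappa(\sigma_v-S),\ Q/2\,\}}{S_{\rm in}-S},\qquad \sigma_v(t)=\sigma(t)+v^l\cdot h(t). \tag{2}
$$

The vector $v^l$ starts anywhere in $[-\varepsilon,\varepsilon]^n$ and is updated once per period:

$$
v^{l+1}=\varepsilon\operatorname{sat}\big(z^*-\Omega^{-1}Y^l\big),\qquad Y^l_j=\exp\int_{lT}^{lT+t_j}\frac{Q}{S_{\rm in}-S}\,dt. \tag{3}
$$

Only $S$ and $Q$ are measured.

**Theorem 1.** *Consider system (1) under assumption (A). The following are equivalent.*

1. *Condition (B) holds.*
2. *Some coexistence regime with substrate in $J$ is locally asymptotically controllable.*
3. *For every $\kappa>0$ there are design data and $\varepsilon_0>0$ with the following property. For all $z^*\in\Delta$ and $\varepsilon\in(0,\varepsilon_0]$, the closed loop (1)–(3) has a coexistence regime with $S=\sigma$ and $v=0$ that is globally asymptotically stable and locally exponentially stable.*

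*In that case the proportions $X_1:\dots:X_n$ of the regime at the times $lT$ can be assigned arbitrarily through $z^*$.*

The design data have a simple meaning. The profile makes the $n$ integrals $\int_0^Tr_i(\sigma)\,dt$ equal. The function $h_j$ favours species $j$, in the sense that $\Pi\int_0^Tr'(\sigma)h_j\,dt=\Pi e_j$, where $e_j$ is the $j$-th basis vector. Column $i$ of $\Omega$ is the vector $Y$ produced by species $i$ alone in periodic operation along $\sigma$, so $\Omega^{-1}Y^l$ estimates the composition. For a constant reference and $S=\sigma_v$, formula (2) reduces to the uptake-proportional law of [15, 9].

With mortality, (A) excludes regimes in which some species starve during part of the cycle. To cover them, we use another assumption.

**(A′)** For each $i$ there is $\lambda_i\in[0,S_{\rm in})$ such that $r_i\le0$ on $(0,\lambda_i]$ and $r_i>0$ on $(\lambda_i,S_{\rm in}]$.

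For Monod and Haldane kinetics this just means $r_i(S_{\rm in})>0$. Call a level $s\in(0,S_{\rm in})$ *attainable* if, from every initial state, some input gives $S(t)\le s$ at some time. Let $S_\flat$ be the infimum of the attainable levels.

**Theorem 2.** *Under (A′) we have $S_\flat\le\min_i\lambda_i$. System (1) has a globally asymptotically controllable coexistence regime if and only if*

$$
\text{for every } c\ne0 \text{ with } c\cdot\mathbf 1\ge0 \text{ there is } s\in(S_\flat,S_{\rm in}) \text{ with } c\cdot r(s)>0. \tag{4}
$$

In particular, it suffices to verify (4) on the explicit interval $(\min_i\lambda_i,S_{\rm in})$.

## 3 An Age-Structured Competition Model

We now give each species the age structure of [9, 10]:

$$
\begin{aligned}
&\partial_tf_i+\partial_af_i=-(\beta_i(a)+D)f_i,\qquad f_i(t,0)=\mu_i(S)\langle k_i,f_i(t)\rangle,\\
&\dot S=D(S_{\rm in}-S)-Q,\qquad Q=\sum_{i=1}^n\mu_i(S)\langle q_i,f_i(t)\rangle .
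\end{aligned} \tag{5}
$$

The functions $\beta_i,k_i,q_i:[0,\infty)\to[0,\infty)$ are bounded and continuous, with $k_i\not\equiv0$ and $q_i\not\equiv0$. The $\mu_i$ are as before. A state consists of $S\in(0,S_{\rm in})$ and densities $f_i\in L^1$ that are positive almost everywhere. Solutions are defined by integration along characteristics.

Let $\pi_i(a)=\exp(-\int_0^a\beta_i)$. The net growth rate $r_i(S)$ is now the root of the Lotka–Sharpe equation

$$
\mu_i(S)\int_0^\infty k_i(a)\pi_i(a)e^{-r_i(S)a}\,da=1. \tag{6}
$$

Assumption (A) means that (6) has a positive root. That is, $\mu_i(S)\int_0^\infty k_i\pi_i\,da>1$ on $(\underline S,S_{\rm in}]$, where the integral may be infinite. Then $r_i$ is $C^1$ on this interval, and (B) is read with these functions. For $\beta_i\equiv b_i$, $k_i\equiv p_i$ and $q_i\equiv1$, the totals $X_i=\|f_i\|$ obey (1), and the two definitions of $r_i$ agree.

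**Theorem 3.** *Consider system (5) under (A) and (B). For every $\kappa>0$ there are design data and $\varepsilon_0>0$ such that the following holds for all $z^*\in\Delta$ and $\varepsilon\in(0,\varepsilon_0]$.*

*(a) The closed loop (5), (2), (3) has a unique global solution from every initial state, and $D(t)>0$. It has a $T$-periodic solution $(f^*,\sigma)$ in the state space, with $v=0$. The proportions $\|f_1^*(0)\|:\dots:\|f_n^*(0)\|$ can be assigned arbitrarily through $z^*$.*

*(b) This solution is locally exponentially stable, and along every solution the error*

$$
\mathcal E(t)=\sum_i\|f_i(t)-f_i^*(t)\|+|S(t)-\sigma(t)|+|v^{\lfloor t/T\rfloor}|
$$

*tends to zero exponentially.*

*(c) There are $\delta_0,C_*>0$ with the following property. Apply the same controller to a system (5) whose functions $\beta_i,k_i,q_i,\mu_i$ differ from the nominal ones by at most $\delta\le\delta_0$ in the supremum norm. Then every solution is global and satisfies $\limsup_{t\to\infty}\mathcal E(t)\le C_*\delta$.*

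By (c), coexistence does not depend on an exact balance of growth rates: small modelling errors leave all species bounded away from extinction. The proof also applies to $n=1$, where (B) is void and one can take a constant $\sigma$, $h=0$ and $\Omega=1$. So it includes the one-species model of [9] without the structural assumption on the kernels made there.

The next result shows that, up to the borderline case where $c\cdot r$ touches zero, (B) is needed for any slow mode of operation.

**Theorem 4.** *Consider system (5) under (A). Suppose that $c\in\mathbf 1^\perp$ and $c\cdot r>0$ on a compact interval $I\subset J$. Then there is $\omega>0$ such that, for every input, every solution with $S(t)\in I$ and $|\dot S(t)|\le\omega$ for all large $t$ satisfies $\min_i\|f_i(t)\|\to0$.*

## 4 Illustrative examples

**Example 1.** Take $S_{\rm in}=10$, $J=(1/2,10)$ and

$$
r_1=\frac{1.5\,S}{1+S}-\frac3{40},\qquad r_2=\frac{2.2\,S}{3+S}-\frac1{10},\qquad r_3=\frac{4S}{9+S}-\frac2{15}.
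$$

Assumption (A) holds. The only positive solution of $r_1=r_2$ is $S\approx3.587$, where $r_1\approx1.10$ and $r_3\approx1.01$. So no feedback can create a coexistence equilibrium. However,

$$
r(1)=\big(\tfrac{27}{40},\tfrac9{20},\tfrac4{15}\big),\qquad r(3)=\big(\tfrac{21}{20},1,\tfrac{13}{15}\big),\qquad r(9)=\big(\tfrac{51}{40},\tfrac{31}{20},\tfrac{28}{15}\big).
$$

These vectors are linearly independent and add up to $3\cdot\mathbf 1$. For nonzero $c\in\mathbf 1^\perp$, the three values of $c\cdot r$ therefore have sum zero and are not all zero. Thus (B) holds and Theorem 1 applies.

Given any kernels $\beta_i,k_i,q_i$, equation (6) defines kinetics $\mu_i$ on $[1/2,10]$ that produce these same rates. Hence the hypotheses of Theorem 3 put no restriction on the kernels.

**Example 2.** Let $n$ be arbitrary and $r_i=\bar\mu_iS/(K_i+S)-b_i$, with any distinct $K_i>0$ and any $b_i\ge0$. Fix $J$ with $\underline S>0$, and choose the $\bar\mu_i$ so that all $r_i$ have the same mean $\bar D$ over $J$. For large $\bar D$ the $r_i$ are positive on $[\underline S,S_{\rm in}]$.

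For nonzero $c\in\mathbf 1^\perp$, the function $c\cdot r$ has mean zero over $J$. It does not vanish identically, because the poles $-K_i$ are distinct. So (A) and (B) hold, and both persist under small changes of the parameters. For every $n$, an open set of Monod communities can therefore be globally stabilized.

## 5 Proofs

We first remove the dilution by the standard exponential factor (cf. [8, 10]). Let $E$ be a positive multiple of $\exp\int_0^tD$, and put $F_i=Ef_i$ and $W=E(S_{\rm in}-S)$. Then

$$
\partial_tF_i+\partial_aF_i=-\beta_iF_i,\qquad F_i(t,0)=\mu_i(S)\langle k_i,F_i\rangle,\qquad \dot W=\sum_i\mu_i(S)\langle q_i,F_i\rangle, \tag{7}
$$

$$
f_i=(S_{\rm in}-S)\frac{F_i}W,\qquad \frac Q{S_{\rm in}-S}=\frac{\dot W}W,\qquad D=\frac{Q+\dot S}{S_{\rm in}-S}. \tag{8}
$$

For a given path $S(\cdot)$, system (7) is linear. Conversely, a path $S(\cdot)$ and a positive solution of (7) define a solution of (5) through (8), with positive input exactly when $\dot S>-Q$. In the lumped case, (7) becomes $\dot F_i=r_i(S)F_i$ and $\dot W=\sum\mu_i(S)F_i$.

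Consider one species and drop its index. Replace $\mu(S(t))$ by a continuous function $m(t)>0$, and put $K=k\pi$. The birth rate $B(t)=F(t,0)$ solves

$$
B(t)=m(t)\Big(\int_0^tK(a)B(t-a)\,da+\int_0^\infty\frac{K(a+t)}{\pi(a)}F(0,a)\,da\Big). \tag{9}
$$

Moreover, $F(t,a)=\pi(a)B(t-a)$ for $a<t$, and $F(t,a)=\pi(a)F(0,a-t)/\pi(a-t)$ for $a>t$.

The Neumann series of (9) converges on bounded intervals. Hence the solution operator $L^1\to C([0,T];L^1)$ is positive. In operator norm, it depends analytically on $m\in C([0,T])$ and locally Lipschitz continuously on $(m,\beta,k)$ in the supremum norm. If $F(0)>0$ almost everywhere, then $B>0$: at a first zero of $B$, both integrals in (9) would vanish, forcing $k\equiv0$.

Fix $s_-\in J$. For each species, (A) provides an interval $[m_-,m_+]$ that contains $\mu([s_-,S_{\rm in}])$ in its interior and satisfies $m_-\int K>1$. We call a continuous function $m$ with values in this interval *admissible*. For $m\in[m_-,m_+]$, let $R(m)>0$ solve $m\int K(a)e^{-Ra}da=1$, so that $r=R\circ\mu$ for this species.

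The following claims are proved in the Appendix.

**Claim 1.** *There is $\gamma\in(0,1)$ with the following property. Let $m$ be admissible, let $F\ge0$ be a solution with $B\not\equiv0$, and let $\dot U=m\langle q,F\rangle$ with $U(0)\ge0$. Then, for all large $t$, the ratio of any two of*

$$
B(t),\quad\|F(t)\|,\quad U(t),\quad\dot U(t)
$$

*lies in $[\gamma,1/\gamma]$. One $\gamma$ serves for all species and all sufficiently small uniform perturbations of $\beta,k,q$.*

In particular, if $S(t)\ge s_-$ for large $t$, then summing over the species gives, for large $t$,

$$
Q\ge\gamma(S_{\rm in}-S),\qquad \gamma W\le\sum_i\|F_i\|\le W/\gamma. \tag{10}
$$

**Claim 2.** *Let $m$ be admissible and $T$-periodic, and let $M:F(0)\mapsto F(T)$. The spectral radius $\rho$ of $M$, called the multiplier, exceeds $1$. There are $\Phi>0$ in $L^1$ and $\psi\ge0$ in $L^\infty$, with $\langle\psi,\Phi\rangle=1$, such that $\rho^{-l}M^l\to\langle\psi,\cdot\rangle\Phi$ in operator norm. The multiplier depends smoothly on $m$, and $\ln\rho$ is a convex function of $\ln m$.*

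**Claim 3.** *For every $\eta>0$ there are $\omega,C>0$ with the following property. Let $m$ be admissible, with $|m(t)-m(t')|\le\omega$ whenever $|t-t'|\le1$. Let $F\ge0$ be a solution with $B\not\equiv0$. Then, for all large $\tau$ and all $t\ge\tau$,*

$$
\Big|\ln\frac{\|F(t)\|}{\|F(\tau)\|}-\int_\tau^tR(m(t'))\,dt'\Big|\le C+\eta(t-\tau).
$$

For a $T$-periodic profile $\sigma\ge s_-$, let $\rho_i$ be the multiplier of species $i$ with $m=\mu_i(\sigma)$. Let $\Phi_i(t)$ be the solution that starts at the eigenvector of Claim 2, extended to $t\in\mathbb R$ by $\Phi_i(t+T)=\rho_i\Phi_i(t)$. Put

$$
W_i(t)=\int_{-\infty}^t\mu_i(\sigma(\tau))\langle q_i,\Phi_i(\tau)\rangle\,d\tau,
$$

and scale $\Phi_i$ so that $W_i(0)=1$. Then $W_i(t+T)=\rho_iW_i(t)$. By periodicity, for $F=\Phi_i$ and $U=W_i$ the estimates of Claims 1 and 3 extend from large times to all times.

**Claim 4.** *Let $[s_-,s_+]\subset J$ be such that (B) holds on $(s_-,s_+)$. There is $\nu>0$ such that, for every sufficiently large $T$, there are design data with the following properties.*

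*(a) $s_-+2\nu\le\sigma\le s_+-2\nu$, and $\max|\dot\sigma|=O(1/T)$.*

*(b) The multipliers $\rho_i(v)$ of the profile $\sigma+v\cdot h$ have a common value $\rho$ at $v=0$, and $\Pi\,(\ln\rho_i(v))_{i=1}^n=\Pi v+o(|v|)$ as $v\to0$.*

*(c) The invertible matrix $\Omega$ is given by $\Omega_{ji}=W_i(t_j)$.*

### 5.1 Proof of Theorem 1

The implication $1\Rightarrow3$ and the last assertion follow from Theorem 3 with constant kernels. To see this, lift an initial state $X$ to the densities $X_if_i^*(0)/\|f_i^*(0)\|$. The implication $3\Rightarrow2$ is immediate.

For $2\Rightarrow1$ we use Volterra's classical argument. If (B) fails, there is a nonzero $c\in\mathbf 1^\perp$ with $c\cdot r\le0$ on $J$. For every input,

$$
\frac d{dt}\,c\cdot\ln X=c\cdot r(S)\le0\qquad\text{while } S\in J. \tag{11}
$$

Hence $c\cdot\ln X$ is constant on any regime with substrate in $J$. There are initial states arbitrarily close to the regime at which $c\cdot\ln X$ is smaller than this constant. A solution from such a state that stays close to the regime has $S\in J$ at all times. By (11), it cannot converge to the regime. ∎

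### 5.2 Proof of Theorem 2

Let $s\in(\lambda_i,S_{\rm in})$ and apply $D=Q/(2(S_{\rm in}-S))$, so that $\dot S=-Q/2$. If $S$ stayed above $s$, then $Q$ and $D$ would be integrable on $[0,\infty)$. But then $X_i$, and hence $Q$, would grow exponentially. So $s$ is attainable, and $S_\flat\le\min_i\lambda_i$.

*Necessity.* Let $(X^*,S^*)$ be a globally asymptotically controllable regime, with input $D^*$ and period $T$. Every state can be steered arbitrarily close to a point of the regime at which $S^*$ is minimal. From a neighbourhood of that point, the feedback above lowers $S$ below a fixed level smaller than $\min S^*$. Thus $S_\flat<\min S^*$.

Suppose that $c\ne0$, $c\cdot\mathbf 1\ge0$ and $c\cdot r\le0$ on $(S_\flat,S_{\rm in})$. Periodicity gives $\int_0^Tc\cdot r(S^*)\,dt=(c\cdot\mathbf 1)\int_0^TD^*dt$, so $c\cdot\mathbf 1=0$. Now (11), with $J=(S_\flat,S_{\rm in})$, contradicts local asymptotic controllability.

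*Sufficiency.* By compactness, (4) holds on some $[s_1,s_2]\subset(S_\flat,S_{\rm in})$ with $s_1<s_2$ and $s_2>\max_i\lambda_i$. The vectors $\int_{s_1}^{s_2}r\varphi\,ds-\tau\mathbf 1$, with $\varphi>0$ continuous and $\tau>0$, form a convex cone. By (4) it lies in no closed half-space, so it equals $\mathbb R^n$. Hence there are continuous functions $\varphi_0>0$ and $\varphi_1,\dots,\varphi_n$ with

$$
\int_{s_1}^{s_2}r\varphi_0\,ds=\mathbf 1,\qquad \Pi\int_{s_1}^{s_2}r\varphi_j\,ds=\Pi e_j .
$$

Fix $u^*\in\mathbf 1^\perp$. Given a state with $S=s_1$, put $u=\Pi\ln X$ and $\varphi=L\varphi_0+\sum_j(u_j^*-u_j)\varphi_j$, which is positive for large $L$. Let $S$ rise to $s_2$ according to $\dot S=1/\varphi(S)$. This *ascent* has a positive input, by (8). It ends at a state of the form

$$
P(\chi):\qquad S=s_2,\quad X=e^{u^*}/\chi,\qquad\chi>0 .
$$

By (7),

$$
W_{\rm end}=W_{\rm start}+\sum_iF_{i,\rm end}\int_{s_1}^{s_2}\mu_i(s)\varphi(s)\exp\Big(-\int_s^{s_2}r_i\varphi\Big)ds .
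$$

Assumption (A′) and $\int_{s_1}^{s_2}r_i\varphi_0=1$ imply $\int_s^{s_2}r_i\varphi_0>0$ for all $s\in[s_1,s_2)$. By Laplace's method, the $i$-th integral above tends to $\mu_i(s_2)/r_i(s_2)$ as $L\to\infty$. Also $F_{i,\rm end}\to\infty$. Consequently, locally uniformly in the starting state,

$$
\chi\to\chi_0:=\frac1{S_{\rm in}-s_2}\sum_i\frac{\mu_i(s_2)}{r_i(s_2)}e^{u_i^*}.
$$

Since $s_1$ is attainable, some input steers $P(\chi_0)$ to the level $s_1$. Along this *descent*, $Q+\dot S$ has a positive lower bound. By (7) and (8), the same substrate path can be followed from $P(\chi)$ for all $\chi$ in a compact interval $I$ centred at $\chi_0$. The resulting value of $u$ does not depend on $\chi$.

The descent followed by the ascent is therefore one fixed substrate cycle, of some duration $T$. For large $L$ it maps $I$ into its interior and multiplies all $F_i$ by a common factor $\rho>1$. By (7), the induced map on $I$ is affine with slope $1/\rho$. Its fixed point gives a coexistence regime, and repeating the cycle makes every $P(\chi)$, $\chi\in I$, converge to this regime.

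From an arbitrary state, first steer $S$ to the level $s_1$; raising $S$ is always possible. Then perform an ascent whose parameter $L$ is large and is chosen so that the arrival time is a multiple of $T$. The ascent ends in $P(I)$, which gives convergence.

From a state close to the regime, follow the descent path plus an affine function of time that removes the initial error in $S$. Then perform the ascent for the resulting $u$, adjusting $L$ to keep its duration unchanged. This motion depends continuously on the initial state. So it has a positive input, stays close to the regime, and ends in $P(I)$ near the fixed point. This proves local asymptotic controllability. ∎

### 5.3 Proof of Theorem 3

Choose $[s_-,s_+]$ as in Claim 4, which is possible because finitely many levels witness (B). Put

$$
\omega_0=\min\{\kappa\nu/2,\ \gamma(S_{\rm in}-s_+)/4\}.
$$

Fix $T$ and design data from Claim 4 with $|\dot\sigma|\le\omega_0/2$. The reference $\sigma_v$ is smooth across the times $lT$, and for small $\varepsilon$ it satisfies

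$$
s_-+\nu\le\sigma_v\le s_+-\nu,\qquad|\dot\sigma_v|\le\omega_0 .
$$

We treat the nominal and perturbed systems together. We take $\delta\le\varepsilon/2$ small enough that Claim 1 applies and the perturbed kinetics map $[s_-,S_{\rm in}]$ into $[m_-,m_+]$. The objects $\rho,\Phi_i,\psi_i,W_i$ always refer to the nominal system. Constants $C$, and those implied by $O(\cdot)$, do not depend on $\varepsilon,\delta,z^*$ or the solution.

**Step 1: the periodic solution.** Define

$$
f_i^*(t)=(S_{\rm in}-\sigma(t))\frac{z_i^*\Phi_i(t)}{\sum_jz_j^*W_j(t)} .
$$

This is $T$-periodic because the multipliers are equal. Since $\dot W_i\ge\gamma W_i$, we have $Q\ge4\omega_0$ along it. The first entry of the maximum in (2) is then strictly the larger, so (2) agrees with (8). Also $Y^l=\Omega z^*$, so (3) keeps $v=0$. Thus $(f^*,\sigma)$ solves the nominal closed loop. Finally, $\|f_i^*(0)\|$ is proportional to $z_i^*\|\Phi_i(0)\|$, which gives the assertion on proportions.

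**Step 2: existence and substrate tracking.** Through (7), $Q$ is a causal, locally Lipschitz functional of the paths $(S,E)$ and the initial densities. Apply the contraction principle to the equation for $S$ and to $\dot E=DE$. This gives local existence, uniqueness and continuous dependence. The densities stay positive, so $Q>0$ and $D>0$. By (2),

$$
\dot S=\max\{\dot\sigma_v+\kappa(\sigma_v-S),\ -Q/2\}.
$$

Hence $\dot S\ge\omega_0$ when $S\le s_-$, and $\dot S\le-\min\{\omega_0,Q/2\}$ when $S\ge s_+$. So $S$ stays in a compact subset of $(0,S_{\rm in})$. The norms $\|f_i\|$ grow at most exponentially, and therefore solutions are global. This proves (a).

After a finite time $S\ge s_-$, so (10) eventually holds. After a further finite time $S\le s_+$, and then $Q\ge4\omega_0$. The error $e=S-\sigma_v$ obeys

$$
\dot e=\max\{-\kappa e,\ -Q/2-\dot\sigma_v\},
$$

where the second entry is at most $-\omega_0$. Thus $e$ reaches the half-line $\{\kappa e\le\omega_0\}$ in finite time. From then on,

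$$
\dot e=-\kappa e. \tag{12}
$$

**Step 3: coordinates for the period map.** All quantities are now evaluated at a time $lT$, and a superscript $+$ denotes the value at $(l+1)T$. Write $\Phi_i=\Phi_i(0)$, with $\langle\psi_i,\Phi_i\rangle=1$, and define

$$
w_i=\langle\psi_i,F_i\rangle>0,\qquad z_i=\frac{w_i}{\sum_jw_j},\qquad\zeta_i=\frac{F_i}{w_i}-\Phi_i\in\ker\psi_i,\qquad\zeta_0=\frac W{\sum_jw_j}-1 .
$$

By (8),

$$
f_i=(S_{\rm in}-S)\,\frac{z_i(\Phi_i+\zeta_i)}{1+\zeta_0}. \tag{13}
$$

Each $\zeta_i$, $i\ge1$, is normalized by the size of its own species. This makes the estimates below uniform even when some species are arbitrarily rare.

On any fixed bounded range of ages, Claim 1 gives, for large $l$,

$$
F_i(lT,a)\ge\gamma e^{-Ca}\|F_i(lT-a)\|\ge\gamma e^{-2Ca}\|F_i(lT)\| .
$$

Since $\psi_i\ge0$ is nonzero, it follows that $\|F_i\|\le Cw_i$. Together with (10), this gives

$$
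|\zeta_0|+\sum_{i\ge1}\|\zeta_i\|\le C\qquad\text{for all large } l. \tag{14}
$$

Put $d=\delta+|e(lT)|$ and $\xi=|v|+d$. By (12), for large $l$ we have $d\le\varepsilon$, $\xi\le C\varepsilon$, and $|e|\le d$ throughout the period.

Let $M_i(v)$ be the nominal period operator for the profile $\sigma+v\cdot h$. It is $C^1$ in $v$, and the actual period operator $\tilde M_i$ differs from it by $O(d)$. The perturbation formula for a simple eigenvalue gives $\rho_i(v)=\langle\psi_i,M_i(v)\Phi_i\rangle+o(|v|)$. Also $\langle\psi_i,M_i(0)\zeta_i\rangle=0$. Using (14), we obtain

$$
\frac{w_i^+}{w_i}=\langle\psi_i,\tilde M_i(\Phi_i+\zeta_i)\rangle=\rho_i(v)+o(|v|)+O(|v|\,\|\zeta_i\|+d). \tag{15}
$$

In particular $w_i^+/w_i=\rho+O(\xi)$, and therefore

$$
z^+=z+O(\xi),\qquad\zeta_i^+=\rho^{-1}M_i(0)\zeta_i+O(\xi)\quad(i\ge1). \tag{16}
$$

Integrating the last equation of (7) gives, for $t\in[0,T]$,

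$$
\frac{W(lT+t)}{\sum_jw_j}=\zeta_0+\sum_iz_iW_i(t)+O\Big(\sum_{i\ge1}\|\zeta_i\|+\xi\Big). \tag{17}
$$

At $t=T$ this yields $\zeta_0^+=\zeta_0/\rho+O(\sum_{i\ge1}\|\zeta_i\|+\xi)$.

By Claim 2, $\rho^{-1}M_i(0)$ is a strict contraction on $\ker\psi_i$ in an equivalent norm $\|\cdot\|_*$. For a small fixed $a_1>0$, the quantity $H=\sum_{i\ge1}\|\zeta_i\|_*+a_1|\zeta_0|$ therefore satisfies

$$
H^+\le\vartheta_1H+C\xi,\qquad\vartheta_1<1. \tag{18}
$$

In particular, $H\le C\varepsilon$ for large $l$.

**Step 4: the estimation error.** By (8), $Y^l_j=W(lT+t_j)/W(lT)$. So (17) gives $\Omega^{-1}Y^l=z+O(H+\xi)$. Put

$$
g=z^*-z,\qquad y=v/\varepsilon-g .
$$

The map $\operatorname{sat}$ is nonexpansive and fixes $g$. Hence (3) and (16) give $|y^+|\le C(H+\xi)$. Moreover, $\xi\le\varepsilon|g|+\varepsilon|y|+d$.

Let $\Theta=H+a_2|y|$. Choosing first $a_2>0$ and then $\varepsilon$ small, we get from (18)

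$$
\Theta^+\le\vartheta\Theta+C(\varepsilon|g|+d),
$$

with a fixed $\vartheta\in(0,1)$. By convexity of the square,

$$
(\Theta^+)^2\le\vartheta\Theta^2+C(\varepsilon^2|g|^2+d^2). \tag{19}
$$

**Step 5: the Lyapunov functional.** Let $V=\sum_iz_i^*\ln(z_i^*/z_i)$. In terms of $u=\ln w$,

$$
V=\ln\sum_ie^{u_i}-z^*\cdot u+\text{const}.
$$

This function is invariant under translations along $\mathbf 1$. Its gradient is $-g$, and its Hessian is at most the identity.

By (15), Claim 4(b), the bound $H\le C\varepsilon$ and the identity $\Pi g=g$,

$$
\Pi(u^+-u)=\Pi v+o(1)|v|+O(d)=\varepsilon g+o(1)\,\varepsilon|g|+O(\varepsilon\Theta+d),
$$

where $o(1)\to0$ uniformly as $\varepsilon\to0$. For small $\varepsilon$, Taylor's formula and Young's inequality give

$$
V^+-V\le-g\cdot\Pi(u^+-u)+\tfrac12|\Pi(u^+-u)|^2\le-\frac\varepsilon2|g|^2+C\varepsilon\Theta^2+\frac{Cd^2}\varepsilon .
$$

Add (19) and set $\mathcal V=V+\Theta^2$. After a last reduction of $\varepsilon$, which fixes $\varepsilon_0$,

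$$
\mathcal V^+\le\mathcal V-\frac\varepsilon4\big(|g|^2+\Theta^2\big)+\frac{Cd^2}\varepsilon .
$$

Near $z^*$ the function $V$ is comparable to $|g|^2$, and away from $z^*$ the norm $|g|$ is bounded below. So there is $\alpha=\alpha(z^*,\varepsilon)\in(0,1)$ with

$$
\mathcal V^+\le\mathcal V-\alpha\min\{\mathcal V,1\}+Cd^2/\varepsilon. \tag{20}
$$

**Step 6: conclusion.** Choose $\delta_0$ so that, in addition, $C\delta_0^2/\varepsilon\le\alpha/4$. By (12), $d-\delta$ decays exponentially, so the last term of (20) is eventually at most $\alpha/2$. Then $\mathcal V$ enters $[0,1]$ in finitely many steps and stays there. Afterwards,

$$
\mathcal V^+\le(1-\alpha)\mathcal V+Cd^2/\varepsilon. \tag{21}
$$

Thus $\limsup\mathcal V\le C\delta^2/(\alpha\varepsilon)$, and $\mathcal V\to0$ exponentially if $\delta=0$.

Pinsker's inequality gives $|g|^2\le2V$. By (13), (8) and the Lipschitz dependence of (7) on its data over one period,

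$$
\mathcal E(t)\le C(\sqrt{\mathcal V}+d)\qquad\text{on }[lT,(l+1)T).
$$

This proves (c) and the convergence in (b).

Finally, let $\delta=0$ and suppose that $\mathcal E(lT)$ is small. By Step 1 and continuous dependence, the first entry in (2) is the larger throughout the period, so (12) holds. The bounds (14), $d\le\varepsilon$, $H\le C\varepsilon$ and $\mathcal V\le1$ also hold. Hence (21) holds with no waiting time, and $d^+=e^{-\kappa T}d$.

For a large constant $C'$, the quantity $\mathcal V+C'd^2$ therefore decreases by a fixed factor in each period. Near the periodic solution it is comparable to $\mathcal E(lT)^2$, by (13) and the definitions in Steps 3 and 4. This proves local exponential stability. ∎

### 5.4 Proof of Theorem 4

Take $s_-=\min I$, and apply Claim 3 to each species with $\eta\sum_i|c_i|<\min_Ic\cdot r$. The functions $\mu_i$ are Lipschitz, so the claim applies when $|\dot S|$ is small enough. Since $c\cdot\mathbf 1=0$,

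$$
\sum_ic_i\ln\|f_i(t)\|=\sum_ic_i\ln\|F_i(t)\|\to+\infty .
$$

By (8) and (10), all $\|f_i(t)\|$ are bounded above. Hence their minimum tends to zero. ∎

## 6 Conclusions

One positive input and two aggregate measurements suffice to stabilize globally the coexistence of any number of species on one nutrient, with or without age structure. The required condition on the growth curves is exact for the lumped model.

Three questions remain open. For age-structured species, we have proved a converse only for slow operation; fast oscillations that interact with the life cycles might sustain further communities. When starvation is allowed, Theorem 2 gives controllability but neither an output feedback nor a formula for $S_\flat$. Finally, our construction takes $T$ large and $\varepsilon$ small, and we have not estimated the best achievable period or rate of convergence.

## 7 Appendix

### 7.1 Proof of Claim 1

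Since $m_-\int K>1$, there are $\theta>0$ and continuous, compactly supported functions $K_0,q_0\ge0$ such that

$$
\int K_0=1,\qquad q_0\not\equiv0,\qquad m_-K\ge(1+\theta)K_0,\qquad m_-q\pi\ge q_0 .
$$

They can be chosen to serve for all nearby kernels: subtract a small constant from $m_-K$ and $m_-q\pi$, take positive parts, and cut off. Let $\Lambda$ bound $\beta$, $m_+k$ and $m_+q$ for all these kernels. The positive constants $c_j$ and $L$ below depend only on $\theta,K_0,q_0,\Lambda$.

Put $N(t)=\|F(0)\|+\int_0^tB$. Then $\|F\|\le N$, $\dot N=B\le\Lambda N$ and $\dot U\le\Lambda N$.

By (9), $B\ge(1+\theta)K_0*B$, so $K_0^{*j}*B\le(1+\theta)^{-j}B$. Summing over $j\ge1$ gives $B\ge\theta\,u*B$, where $u=\sum_{j\ge1}K_0^{*j}$. The renewal density theorem [5, Ch. XI] states that $u(a)\to1/\int a'K_0(a')\,da'>0$ as $a\to\infty$. Hence

$$
B(t)\ge c_1\int_0^{t-L}B\qquad(t\ge L).
$$

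Since $B\not\equiv0$, this implies $\int_0^\infty B=\infty$. So for large $t$,

$$
B(t)\ge\tfrac12c_1N(t-L)\ge c_2N(t).
$$

It follows that $B(t-a)\ge c_2e^{-\Lambda a}N(t)$ on bounded ranges of $a$, for large $t$. Therefore

$$
\|F(t)\|\ge\int_0^1e^{-\Lambda a}B(t-a)\,da\ge c_3N(t),\qquad\dot U(t)\ge(q_0*B)(t)\ge c_3N(t).
$$

Thus $B$, $\|F\|$ and $\dot U$ are eventually comparable to $N$. In particular $\dot U$ is comparable to $\dot N$. Since $N\to\infty$, the function $U$ is eventually comparable to $N$ as well, with uniform constants. ∎

### 7.2 Proof of Claim 2

Results of this type are classical [21, 16]. We give a proof under the present hypotheses.

By Claim 1, a positive solution eventually satisfies $\dot U\ge\gamma U$ and $\|F\|\ge\gamma U$. So $\rho\ge e^{\gamma T}>1$.

Write $M=M_0+M_1$, where the two terms give the parts of $F(T)$ at ages above and below $T$. Then $\|M_0\|\le1$. The operator $M_1$ maps the unit ball to a uniformly bounded set of functions on $[0,T]$, so it is weakly compact. A product of two weakly compact operators on $L^1$ is compact [4, VI.8]. Hence $M^l$ differs from a compact operator by at most $1+l\|M_1\|$ in norm, and the essential spectral radius of $M$ is at most $1<\rho$.

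The spectrum on the circle of radius $\rho$ therefore consists of isolated eigenvalues of finite multiplicity. We use the Krein–Rutman theorem in the form of [17]: if the essential spectral radius of a positive operator on $L^1$ is smaller than its spectral radius, then the latter is an eigenvalue of the operator and of its adjoint, with nonnegative eigenvectors. Call these $\Phi$ and $\psi$.

Suppose that $MF=\zeta F$, with $F\ne0$ complex and $|\zeta|=\rho$. The solution extends to $t\in\mathbb R$ by $F(t+T)=\zeta F(t)$. Its birth rate satisfies

$$
F(t,a)=\pi(a)B_F(t-a),\qquad B_F(t)=m(t)\int_0^\infty K(a)B_F(t-a)\,da .
$$

In particular $B_F\not\equiv0$. By Claim 1, $B_\Phi$ is positive at large times, and hence at all times. So $\Phi>0$.

The ratio $x=B_F/B_\Phi$ is continuous and satisfies $x(t+T)=(\zeta/\rho)x(t)$. Each value $x(t)$ is an average of the values $x(t-a)$, with a probability density that is positive on $\{K>0\}$.

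Let $|x|$ be maximal at $t_0$. Then $x(t_0-a)=x(t_0)$ for all $a\in\{K>0\}$, and by iteration for all finite sums of such $a$. These sums cover a half-line, because $\{K>0\}$ contains an interval. Hence $\zeta=\rho$ and $x$ is constant.

Since $\langle\psi,\Phi\rangle>0$, there is no Jordan block. So $\rho$ is simple and strictly dominant. This gives the convergence of $\rho^{-l}M^l$ and the smooth dependence on $m$.

For convexity we use Kingman's argument [13]. For fixed $F>0$, the Neumann series writes $\|M^lF\|$ as a sum of integrals of products of values of $m$, with nonnegative weights. By Hölder's inequality, $\ln\|M^lF\|$ is convex in $\ln m$. Divide by $l$ and let $l\to\infty$. ∎

### 7.3 Proof of Claim 3

We may assume $\eta<R(m_-)$. Put $E_\pm(t)=\exp\int_\tau^t(R(m)\pm\eta)$. There is $\eta'\in(0,1/2)$ such that, for every constant $m\in[m_-,m_+]$,

$$
m\int_0^\infty Ke^{-(R(m)+\eta)a}da\le1-2\eta',\qquad m\int_0^\infty Ke^{-(R(m)-\eta)a}da\ge1+2\eta' .
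$$

The kernel $K$ is bounded and $R(m)-\eta$ has a positive lower bound. So the tails of these integrals are uniformly small, also for time-varying $m$. Choosing first $L$ large and then $\omega$ small, we obtain

$$
m(t)\int_0^{t-\tau}K(a)E_+(t-a)\,da\le(1-\eta')E_+(t)\qquad(t\ge\tau),
$$

$$
m(t)\int_0^LK(a)E_-(t-a)\,da\ge(1+\eta')E_-(t)\qquad(t\ge\tau+L).
$$

Let $\tau$ be so large that the bounds of Claim 1 hold from $\tau$ on, and restart (9) at $\tau$. The contribution of $F(\tau)$ to $B$ is at most $\Lambda\|F(\tau)\|$, with $\Lambda$ as in Section 7.1. Since $E_+\ge1$, the number $x=\max_{[\tau,t]}B/E_+$ satisfies $x\le(1-\eta')x+\Lambda\|F(\tau)\|$.

By the second inequality, the positive minimum of $B/E_-$ over $[\tau,t]$ is attained in $[\tau,\tau+L]$. On that interval $B\ge\gamma U\ge\gamma U(\tau)\ge\gamma^2\|F(\tau)\|$. Altogether,

$$
\gamma^2e^{-R(m_+)L}E_-(t)\le\frac{B(t)}{\|F(\tau)\|}\le\frac\Lambda{\eta'}E_+(t).
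$$

The claim follows because $B(t)$ and $\|F(t)\|$ are comparable. ∎

### 7.4 Proof of Claim 4

*The shape of the profile.* Fix $s_0\in(s_-,s_+)$. A *loop* is a smooth function $\varsigma$ from a compact time interval to $(s_-,s_+)$ that equals $s_0$ near both ends. Put $I(\varsigma)=\Pi\int r(\varsigma)\,dt$.

Loops can be concatenated and rescaled in time, so the vectors $I(\varsigma)$ form a convex cone. Loops that rest for a long time at a level $s$ show that its closure contains $\Pi r(s)$. By (B), the cone lies in no closed half-space of $\mathbf 1^\perp$. It is therefore all of $\mathbf 1^\perp$.

Choose a loop $\varsigma_1$ for which $I(\varsigma_1)$ has distinct coordinates. Choose $\varsigma_2$ so that (B) holds on its range, and $\varsigma_3$ with $I(\varsigma_3)=-(n-1)I(\varsigma_1)-I(\varsigma_2)$. Concatenate $n-1$ copies of $\varsigma_1$, then $\varsigma_2$ and $\varsigma_3$, and rescale to unit length. This gives a smooth $1$-periodic function $\hat\sigma$ and points $0=\theta_1<\dots<\theta_n<1$ with

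$$
\Pi\int_0^1r(\hat\sigma)\,d\theta=0,\qquad\int_0^{\theta_j}r_i(\hat\sigma)\,d\theta=(j-1)\alpha_i, \tag{22}
$$

where $\alpha_1,\dots,\alpha_n$ are distinct.

The linear map $\hat h\mapsto\Pi\int_0^1r'(\hat\sigma)\hat h\,d\theta$ takes $C_c^\infty(0,1)$ onto $\mathbf 1^\perp$. Otherwise $c\cdot r$ would be constant on the range of $\hat\sigma$ for some nonzero $c\in\mathbf 1^\perp$, contrary to the choice of $\varsigma_2$. Choose $\hat h_j$ with image $\Pi e_j$, extend it periodically, and put $\hat\sigma_x=\hat\sigma+\sum_jx_j\hat h_j$.

*Equal multipliers.* Let $G_i^T(x)$ be $1/T$ times the logarithm of the multiplier of species $i$ for the profile $\hat\sigma_x(t/T)$. By Claim 3, as $T\to\infty$,

$$
G^T(x)\to G(x):=\int_0^1r(\hat\sigma_x)\,d\theta,
$$

uniformly for $x$ near $0$. On $\mathbf 1^\perp$ we have $\Pi G(x)=x+o(|x|)$. So every sufficiently small closed ball about $0$ in $\mathbf 1^\perp$ is mapped into itself by $x\mapsto x-\Pi G^T(x)$, once $T$ is large.

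Brouwer's theorem gives $x_T\to0$ with $\Pi G^T(x_T)=0$. Set $\sigma(t)=\hat\sigma_{x_T}(t/T)$. Its multipliers are equal, and (a) holds with $3\nu$ equal to the distance from the range of $\hat\sigma$ to $\{s_-,s_+\}$.

*Steering.* By the chain rule, $\partial_jG_i^T(x_T)$ is the derivative at $y=0$ of $1/T$ times the logarithm of the multiplier for $m_y(t/T)$, where

$$
m_y=\mu_i(\hat\sigma_{x_T})\exp\Big(y\,\hat h_j\,\frac{\mu_i'(\hat\sigma_{x_T})}{\mu_i(\hat\sigma_{x_T})}\Big).
$$

For small $|y|$, the function $m_y$ is admissible, and this logarithm is convex in $y$ by Claim 2. By Claim 3, these convex functions converge pointwise, as $T\to\infty$, to

$$
y\mapsto\int_0^1R_i\Big(\mu_i(\hat\sigma)\exp\Big(y\,\hat h_j\frac{\mu_i'(\hat\sigma)}{\mu_i(\hat\sigma)}\Big)\Big)d\theta .
$$

The limit is differentiable at $0$, with derivative $\int_0^1r_i'(\hat\sigma)\hat h_j\,d\theta$. Convexity implies that the derivatives at $0$ converge as well.

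Thus the Jacobian of $\Pi G^T$ at $x_T$ tends to $\Pi$, and it maps onto $\mathbf 1^\perp$ for large $T$. Suitable linear combinations $h_1,\dots,h_n$ of the functions $\hat h_j(t/T)$ then satisfy (b).

*Invertibility of $\Omega$.* Put $t_j=\theta_jT$. By Claim 1, $W_i(t)$ is comparable to $\|\Phi_i(t)\|$, with constants independent of $T$. Claim 3 and (22) then give

$$
\ln W_i(t_j)=T(j-1)\alpha_i+o(T).
$$

Since the $\alpha_i$ are distinct, the rearrangement inequality shows that exactly one permutation $\varpi$ maximizes $\sum_j(j-1)\alpha_{\varpi(j)}$. Its term in the expansion of $\det\Omega$ is exponentially larger than all the others. Hence $\det\Omega\ne0$ for large $T$. ∎
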